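\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}
\newtheorem*{thrmA}{Theorem A}
\newtheorem*{thrmB}{Theorem B}
\newtheorem*{thrmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem*{rema*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SA}{\mathit{SA}}
\newcommand{\s}{\sigma}
\newcommand{\inv}{^{-1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tail}{\operatorname{tail}}
\let\le=\leqslant
\let\ge=\geqslant

\begin{document}

\title[Birman's conjecture for singular Artin monoids]
{Alternating decompositions and Birman's conjecture for singular Artin monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Birman's conjecture on the injectivity of desingularization for the
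singular Artin monoids of spherical type, of FC type, of dimension two and of
affine type~$A$, and for virtual singular braid monoids. For every Coxeter
matrix, we prove a version of it for the positive monoid. The method is to
read the alternating decomposition of a singular element from its
desingularization: the first entry turns out to be the right gcd of the support.
\end{abstract}
\maketitle

Our goal is to show that, for a large family of Artin groups, no information
is lost when each singular crossing is replaced with the difference of its two
resolutions. The family contains all Artin groups of spherical type. The
argument rests on one observation about maximal right divisors in Artin
monoids, and it is short even for ordinary braids.

Singular braids were introduced by J.\,Baez~\cite{Bae} and J.\,Birman~\cite{Bir}
in connection with Vassiliev invariants, and R.\,Corran~\cite{Cor} extended the
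definition to every Artin group~$A$. The singular Artin monoid~$\SA$ is obtained
by adding a singular generator~$\tau_s$ for each standard generator~$\s_s$. The
\emph{desingularization map} is the homomorphism
$$\eta:\SA\to\Z[A],\qquad \s_s\mapsto\s_s,\qquad \tau_s\mapsto\s_s-\s_s\inv,$$
and \emph{Birman's conjecture} claims that it is injective. L.\,Paris~\cite{Pa3}
proved this for braid groups, using the decomposition of pure braid groups as
iterated semidirect products of free groups. It was then proved for
right-angled Artin groups by E.\,Godelle and L.\,Paris~\cite{GP1}, and for
dihedral ones by J.\,East~\cite{Eas}; see also~\cite{Ant} for partial results.
As far as we know, it has remained open for the other families, already for
the spherical types~$D_n$ and~$E_n$.

We approach the question through the alternating decompositions of
P.\,Dehornoy~\cite{Deh}. His idea is to remove from an element its \emph{tail}
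in a prescribed submonoid, that is, its maximal right divisor lying there, and
to go on with other submonoids in turn. This idea has mostly been applied to
orderings~\cite{ArP,FrG}. Here we alternate between the nonsingular submonoid
and the submonoids generated by one singular letter, and we show that each tail
can be seen in the monoid ring. We denote the positive monoids by~$A^+$
and~$\SA^+$. In order to stay in~$\Z[A^+]$, we use the normalization~$\theta$
of~$\eta$ given by $\theta(\s_s)=\s_s$ and $\theta(\tau_s)=\s_s^2-1$.

\begin{thrmA}
For every Coxeter matrix, $\theta:\SA^+\to\Z[A^+]$ is injective. Moreover,
$y$ is a right divisor of~$x$ in~$\SA^+$ if and only if $\theta(y)$ is a right
divisor of~$\theta(x)$ in~$\Z[A^+]$.
\end{thrmA}

The same observation on tails gives the conjecture itself in spherical type,
and geometric arguments then extend it. Let $S$ be the index set of the Coxeter
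matrix. A subset of~$S$ has \emph{dimension two} if it includes no spherical
subset with three elements. It has \emph{type~$\widetilde A$} if its Coxeter
graph is a cycle of length at least~$3$ with all labels equal to~$3$.

\begin{thrmB}
Assume that every irreducible subset of~$S$ with no label~$\infty$ is
spherical, or has type~$\widetilde A$, or has dimension two. Then
$\eta:\SA\to\Z[A]$ is injective. In particular, Birman's conjecture is true for
all Artin groups of spherical type, of FC type, and of dimension two.
\end{thrmB}

This contains the results of~\cite{Pa3,GP1,Eas} quoted above, and its proof
does not use them. It also settles the virtual version of the conjecture, which
is discussed by B.\,Cisneros de la Cruz and G.\,Gandolfi in~\cite{CiG}.

\begin{thrmC}
For every~$n$, the desingularization map of the monoid of virtual singular
braids on $n$~strands is injective.
\end{thrmC}

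We do not prove Birman's conjecture for all Artin groups. Outside the scope of
Theorem~B, we only obtain Theorem~A and a sufficient condition on pairs of
conjugates of the generators (Proposition~\ref{P:Criterion}).

Section~\ref{S:Tails} contains the observation about tails. In
Section~\ref{S:Alt} we apply it to positive singular elements and prove
Theorem~A. In Section~\ref{S:Pairs} we reduce the conjecture to a property of
pairs, which we establish in spherical type. Theorems~B and~C are proved in
Section~\ref{S:Ext}, and Section~\ref{S:Open} lists some questions.

\begin{rema*}
Several ingredients are classical. Lemma~\ref{L:Chain} is a case of the chain
arguments of~\cite{BrS}, which were adapted to singular monoids in~\cite{Cor}.
The elements $r_{s,t}$ below are the elementary ribbons of~\cite{FRZ,Pa1}.
Writing a singular element as a product of conjugates of the~$\tau_s$ is the
starting point of~\cite{Pa3,GP1}. The property of pairs is an analogue of
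results on groups generated by two Dehn twists~\cite{Ish,Kea}.
\end{rema*}

\section{Tails of finite sets}
\label{S:Tails}

We extend the notion of a tail from one element to a set of elements. The
result of this section is that, if a set is a union of subsets of cosets
of~$\langle\s_s\rangle$, each with at least two elements, then its tail
conjugates $\tau_s$ to another generator.

\subsection{Singular Artin monoids}

Throughout, $(m_{st})$ is a Coxeter matrix on a finite set~$S$. Put
$r_{s,s}=\s_s$. For $s\ne t$ with $m_{st}<\infty$, let $r_{s,t}$ be the
alternating product $\cdots\s_s\s_t$ with $m_{st}-1$ factors. In every case,
$r_{s,t}$ ends with~$\s_t$. Let $s^t$ be~$t$ if $m_{st}$ is odd, and~$s$
otherwise.

\begin{defi}
Consider the relations
\begin{align}
r_{s,t}\,\s_s&=\s_{s^t}\,r_{s,t}&&\text{for $m_{st}<\infty$,}\label{E:Artin}\\
r_{s,t}\,\tau_s&=\tau_{s^t}\,r_{s,t}&&\text{for $m_{st}<\infty$,}\label{E:Ribbon}\\
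\tau_s\tau_t&=\tau_t\tau_s&&\text{for $m_{st}=2$,}\label{E:Comm}
\end{align}
where $s=t$ is allowed in the first two lines. The monoid~$A^+$ and the
group~$A$ are presented by~\eqref{E:Artin}. The monoid~$\SA^+$ is presented by
\eqref{E:Artin}--\eqref{E:Comm}, and $\SA$ is obtained from it by making
each~$\s_s$ invertible.
\end{defi}

The relations are homogeneous, so each element of~$\SA^+$ has a length. We use
the following known results.

\begin{itemize}
\item[(F1)] The monoid $A^+$ embeds in~$A$, and each nonempty subset of~$A^+$
has a right gcd. For $s\ne t$, the generators $\s_s$ and~$\s_t$ have a common
left multiple only if $m_{st}$ is finite, and their left lcm is
then~$r_{s,t}\s_s$ \cite{BrS,Pa2}.
\item[(F2)] For $T\subseteq S$, the subgroup $A_T$ generated by the $\s_t$ with
$t\in T$ is the Artin group of the restricted matrix~\cite{Lek}.
\item[(F3)] For $s\ne t$, the elements $\s_s^2$ and $\s_t^2$ generate~$\Z^2$ if
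$m_{st}=2$, and a free group of rank two otherwise~\cite{CrP}.
\end{itemize}

\subsection{Linked sets}

\begin{defi}
Let $a$ be an element of~$A$ of infinite order. A subset~$E$ of~$A$ is
\emph{$a$-linked} if, for every~$y$ in~$E$, there exists $j\ne0$ with
$ya^j\in E$. Two elements form a \emph{free pair} if they are a basis of a free
subgroup of rank two.
\end{defi}

\begin{lemm}
\label{L:Linked}
Two elements $a,b$ of infinite order fail to form a free pair if and only if
some nonempty finite set is both $a$-linked and $b$-linked.
\end{lemm}

\begin{proof}
If $(a,b)$ is not free, there is a relation
$a^{i_1}b^{j_1}\cdots a^{i_k}b^{j_k}=1$ with $k\ge1$ and nonzero exponents. Its
partial products, taken at the ends of the syllables, form a set of the required
kind. Conversely, in such a set we can walk forever, multiplying alternately by
nonzero powers of~$a$ and of~$b$. Some element is visited twice, and this gives
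a nontrivial relation.
\end{proof}

\subsection{The tail of a linked set}

For a nonempty subset~$E$ of~$A^+$, we define $\tail(E)$ to be the right gcd
of~$E$.

\begin{lemm}
\label{L:Chain}
Assume $y\in A^+$, $s\ne t$, and $j\ge1$. If $\s_t$ is a right divisor
of~$y\s_s^j$, then $m_{st}$ is finite and $r_{s,t}$ is a right divisor of~$y$.
\end{lemm}

\begin{proof}
By~(F1), $m_{st}$ is finite and $r_{s,t}$ is a right divisor of $y\s_s^{j-1}$.
As $r_{s,t}$ ends with~$\s_t$, we conclude by induction on~$j$.
\end{proof}

\begin{prop}
\label{P:Tail}
Let $E$ be a nonempty $\s_s$-linked subset of~$A^+$, and let $g=\tail(E)$. Then
there exists $s'$ in~$S$ such that $g\tau_s=\tau_{s'}g$ holds in~$\SA^+$ and
$g\s_s=\s_{s'}g$ holds in~$A^+$.
\end{prop}

\begin{proof}
We use induction on the length of~$g$, the case $g=1$ being clear. Let $\s_t$ be
a right divisor of~$g$. We claim that $r=r_{s,t}$ is defined and is a right
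divisor of every element of~$E$. This is obvious for $t=s$. Assume $t\ne s$.
Each element of~$E$ belongs to a pair $\{y,y\s_s^j\}$ included in~$E$ with
$j\ge1$. By Lemma~\ref{L:Chain}, we can write $y=y'r$ with $y'\in A^+$. Then
\eqref{E:Artin} gives $y\s_s^j=y'\s_{s^t}^jr$, which proves the claim.

By~\eqref{E:Artin} again, $Er\inv$ is a $\s_{s^t}$-linked subset of~$A^+$. Its
tail is $gr\inv$, which is shorter than~$g$. The result follows from the
induction hypothesis, together with \eqref{E:Artin} and~\eqref{E:Ribbon}.
\end{proof}

\section{The alternating decomposition of a singular element}
\label{S:Alt}

In this section the Coxeter matrix is arbitrary. We show how to find the tails
of an element~$x$ of~$\SA^+$ from~$\theta(x)$. The nonsingular tail is given by
the support, and the singular tails by the left ideals that contain~$\theta(x)$.

\subsection{Some left ideals}

For $a$ in~$A$, we write $J(a)$ for the left ideal $\Z[A](a-1)$.

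\begin{lemm}
\label{L:Ideal}
Let $a,b$ be elements of~$A$ of infinite order.

$(i)$ Right multiplication by $a-1$ is injective on~$\Z[A]$. The support of
every element of~$J(a)$ is $a$-linked.

$(ii)$ If $(a,b)$ is a free pair, we have $J(a)\cap J(b)=0$.

$(iii)$ If $a$ and $b$ generate~$\Z^2$, then $f(b-1)\in J(a)$ implies $f\in J(a)$.
\end{lemm}

\begin{proof}
$(i)$ A nonzero element of~$\Z[A]$ has a finite support, so right multiplication
by~$a$ cannot fix it. Next, $J(a)$ is the kernel of the projection
$\Z[A]\to\Z[A/\langle a\rangle]$. Hence no coset $y\langle a\rangle$ meets the
support of an element of~$J(a)$ in exactly one point.

$(ii)$ This follows from~$(i)$ and Lemma~\ref{L:Linked}.

$(iii)$ The element~$b$ acts on~$A/\langle a\rangle$ on the right, and all its
orbits are infinite. Hence $b-1$ acts injectively on $\Z[A/\langle a\rangle]$.
\end{proof}

By~$(i)$, right multiplication by $\theta(x)$ is injective for every~$x$
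in~$\SA^+$ or in~$\SA$. In particular, $\theta(x)$ is never zero.

\subsection{The nonsingular tail}

\begin{prop}
\label{P:Regular}
Let $x\in\SA^+$ and $g\in A^+$. Then $g$ is a right divisor of~$x$ if and only
if it is a right divisor of every element of $\supp\theta(x)$. So the
$A^+$-tail of~$x$ exists, and it is equal to $\tail(\supp\theta(x))$.
\end{prop}

\begin{proof}
The condition is clearly necessary. For the converse, we use induction on the
length of~$x$. It is enough to treat the case $g=\s_s$, since the other letters
of~$g$ are then handled by the induction hypothesis. Put $E=\supp\theta(x)$. As
$1$ is not in~$E$, we have $x\ne1$. So we can write $x=x'\s_t$ or $x=x'\tau_t$.
Put $E'=\supp\theta(x')$.

Assume $x=x'\s_t$, so that $E=E'\s_t$. If $t=s$, we are done. Otherwise,
Lemma~\ref{L:Chain} shows that $r_{t,s}$ is a right divisor of every element
of~$E'$, hence of~$x'$ by the induction hypothesis. Thus $x$ is right divisible
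by $r_{t,s}\s_t$, hence by~$\s_s$.

Assume $x=x'\tau_t$. When we expand $\theta(x)$, the sign of each term is
determined by its length, so no cancellation occurs. Hence we have
$E=E'\cup E'\s_t^2$. It follows that $r_{t,s}$ is a right divisor of every
element of~$E'$: this is direct for $t=s$, and it follows from
Lemma~\ref{L:Chain} otherwise. By the induction hypothesis we can write
$x'=x''r_{t,s}$. Then \eqref{E:Ribbon} gives $x=x''\tau_{t^s}r_{t,s}$, which ends
with~$\s_s$.
\end{proof}

\subsection{The singular tails}

\begin{prop}
\label{P:Singular}
Let $x\in\SA^+$ and $s\in S$. Then $\tau_s$ is a right divisor of~$x$ if and only
if $\theta(x)$ lies in~$J(\s_s^2)$.
\end{prop}

\begin{proof}
Again only sufficiency needs a proof, and we use induction on the length
of~$x$. Assume $\theta(x)\in J(\s_s^2)$, which implies $x\ne1$. Write $x=x'g$,
where $g$ is the $A^+$-tail of~$x$.

Assume first $g\ne1$. The support of~$\theta(x)$ is $\s_s$-linked by
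Lemma~\ref{L:Ideal}$(i)$, and its tail is~$g$ by Proposition~\ref{P:Regular}.
Let $s'$ be given by Proposition~\ref{P:Tail}. Then $\theta(x')=\theta(x)g\inv$
lies in~$J(\s_{s'}^2)$. The induction hypothesis gives $x'=x''\tau_{s'}$, whence
$x=x''g\tau_s$.

Assume now $g=1$. Then we can write $x=y\tau_t$, and we may assume $t\ne s$. The
nonzero element $\theta(x)$ lies in $J(\s_s^2)\cap J(\s_t^2)$. By~(F3) and
Lemma~\ref{L:Ideal}$(ii)$, this forces $m_{st}=2$. Then
Lemma~\ref{L:Ideal}$(iii)$ gives $\theta(y)\in J(\s_s^2)$. So $\tau_s$ is a right
divisor of~$y$, hence of~$x$ by~\eqref{E:Comm}.
\end{proof}

It follows that the tail of~$x$ in the submonoid generated by~$\tau_s$
is~$\tau_s^k$, where $k$ is maximal with $\theta(x)\in\Z[A](\s_s^2-1)^k$.

\begin{proof}[Proof of Theorem~A]
Arrange $A^+$ and the submonoids generated by the individual~$\tau_s$ in a cyclic
order, and remove from~$x$ its tails in these submonoids, one after the other.
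Each full round shortens a nontrivial remainder, so we obtain a decomposition
$x=x_p\cdots x_1$. This is the alternating decomposition of~\cite{Deh}, in its
version for finitely many submonoids. By Propositions~\ref{P:Regular}
and~\ref{P:Singular}, the entry~$x_1$ is determined by~$\theta(x)$. So is
$\theta(x_p\cdots x_2)$, because right multiplication by $\theta(x_1)$ is
injective. By induction, $\theta(x)$ determines all entries, hence it
determines~$x$.

Assume now $\theta(x)=f\,\theta(y)$ with $f\in\Z[A^+]$. If $y$ has the
form~$y'\alpha$ with $\alpha$ a generator, the same propositions give
$x=x'\alpha$, and then we have $\theta(x')=f\,\theta(y')$. By induction on its
length, $y$ is a right divisor of~$x$. The converse is obvious.
\end{proof}

\begin{exam}
For $3$-strand braids, let $x=\s_2\s_1\tau_2$. We have
$\theta(x)=\s_2\s_1\s_2^2-\s_2\s_1$. As $\s_2\s_1\s_2^2$ is equal
to~$\s_1^2\s_2\s_1$, the tail of the support is~$\s_2\s_1$. The quotient is
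$\s_1^2-1$, and we obtain the decomposition $x=\tau_1\cdot\s_2\s_1$.
\end{exam}

\section{Pairs of conjugates}
\label{S:Pairs}

We turn to the monoid~$\SA$. There the nonsingular letters can be collected on
one side, at the cost of replacing the~$\tau_s$ with their conjugates. The proof
of Proposition~\ref{P:Singular} carries over once we know how two such conjugates
are related.

\subsection{The pair property}

Let $\Upsilon$ be the set of all elements $g\tau_sg\inv$ of~$\SA$ with $g\in A$
and $s\in S$. Let $u\mapsto\bar u$ be the homomorphism $\SA\to A$ that maps
both $\s_s$ and~$\tau_s$ to~$\s_s$. For $u$ in~$\Upsilon$, we have
$\theta(u)=\bar u^2-1$.

\begin{defi}
The set $S$, with its Coxeter matrix, has the \emph{pair property} if, for all
$u,v$ in~$\Upsilon$, either $(\bar u,\bar v)$ is a free pair, or there exist $g$
in~$A$ and $s,t$ in~$S$ with $gug\inv=\tau_s$ and $gvg\inv=\tau_t$.
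\end{defi}

\begin{prop}
\label{P:Criterion}
If $S$ has the pair property, then $\eta:\SA\to\Z[A]$ is injective.
\end{prop}

\begin{proof}
Fixing each~$\s_s$ and mapping $\tau_s$ to~$\tau_s\s_s$ defines an automorphism
of~$\SA$, whose composite with~$\eta$ is~$\theta$. So it suffices to show that
$\theta$ is injective on~$\SA$.

Every element of~$\SA$ has the form $z=g\,u_d\cdots u_1$ with $g\in A$ and
$u_i\in\Upsilon$. We claim that, for $u$ in~$\Upsilon$, the relation
$\theta(z)\in J(\bar u^2)$ implies $z=z'u$ for some~$z'$. We use induction
on~$d$. The case $d=0$ cannot occur, and we may assume $u_1\ne u$. The nonzero
element $\theta(z)$ lies in $J(\bar u^2)\cap J(\bar u_1^2)$, so
$(\bar u^2,\bar u_1^2)$ is not a free pair, and neither is $(\bar u,\bar u_1)$.
Hence $(u,u_1)$ is conjugate to some $(\tau_s,\tau_t)$ with $s\ne t$, and (F3)
gives $m_{st}=2$. Therefore $u$ and~$u_1$ commute, and $\bar u^2,\bar u_1^2$
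generate~$\Z^2$. By Lemma~\ref{L:Ideal}$(iii)$, $\theta(g\,u_d\cdots u_2)$ lies
in~$J(\bar u^2)$, and the claim follows from the induction hypothesis.

Now assume $\theta(y)=\theta(z)$. If $y$ lies in~$A$, then $\theta(z)$ has
augmentation~$1$, so $z$ lies in~$A$ and we have $y=z$. Otherwise, write $y=y'u$
with $u\in\Upsilon$. The claim gives $z=z'u$, whence $\theta(y')=\theta(z')$. We
conclude by induction on the number of singular letters in~$y$.
\end{proof}

\subsection{Spherical type}

Assume that $S$ is spherical. We recall from~\cite{BrS} that the square of the
Garside element~$\Delta$ is central, and that multiplying by a large power
of~$\Delta^2$ moves any finite subset of~$A$ into~$A^+$. Right divisibility
extends to a lattice order on~$A$, in which $g$ is below~$h$ if $hg\inv\in A^+$.
This order is invariant under right multiplication. So $\tail(E)$, defined as
the greatest lower bound, makes sense for every nonempty finite subset~$E$
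of~$A$, and we have $\tail(Eh)=\tail(E)h$.

\begin{prop}
\label{P:Spherical}
Every spherical set has the pair property.
\end{prop}

\begin{proof}
The set $\{\Delta^2,\Delta^2\s_s\}$ is $\s_s$-linked and its tail is~$\Delta^2$.
By Proposition~\ref{P:Tail}, $\Delta^2$ commutes with every~$\tau_s$.

Let $u,v\in\Upsilon$ be such that $(\bar u,\bar v)$ is not a free pair. By
Lemma~\ref{L:Linked}, there is a nonempty finite set~$E$ that is both
$\bar u$-linked and $\bar v$-linked. Put $g=\tail(E)$. Write $u=h\tau_sh\inv$.
For large~$k$, the set $Eh\Delta^{2k}$ is a $\s_s$-linked subset of~$A^+$, and
its tail is $gh\Delta^{2k}$. Proposition~\ref{P:Tail} then gives
$gh\tau_s=\tau_{s'}gh$ for some~$s'$, that is, $gug\inv=\tau_{s'}$. The
element~$g$ depends on~$E$ only, so the same argument shows that $gvg\inv$ is a
singular generator too.
\end{proof}

Propositions~\ref{P:Criterion} and~\ref{P:Spherical} already prove Birman's
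conjecture in spherical type.

\section{Beyond the spherical type}
\label{S:Ext}

We now transfer the pair property to other Coxeter matrices. For $T\subseteq S$,
we use the natural homomorphism from the singular monoid of~$T$ to~$\SA$, and we
do not need to know that it is injective.

\subsection{Type~$\widetilde A$}

\begin{prop}
\label{P:Affine}
Every set of type~$\widetilde A$ has the pair property.
\end{prop}

\begin{proof}
Index the generators by~$\Z/n\Z$, and form the semidirect products
$A\rtimes\langle\rho\rangle$ and $\SA\rtimes\langle\rho\rangle$, where
conjugation by~$\rho$ adds~$1$ to each index. Let $B$ be the Artin group of
type~$B_n$, with generators $\beta_0,\dots,\beta_{n-1}$ and $m_{01}=4$. Put
$d=\s_1\cdots\s_{n-1}$ and $b=\rho d\inv$. By~\cite{KeP}, there is an isomorphism
$\varphi:B\to A\rtimes\langle\rho\rangle$ with $\varphi(\beta_0)=b$ and
$\varphi(\beta_i)=\s_i$ for $i\ge1$.

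Let $\tau'_0,\dots,\tau'_{n-1}$ be the singular generators for~$B$. We extend
$\varphi$ to the singular monoid of~$B$ by $\varphi(\tau'_0)=1$ and
$\varphi(\tau'_i)=\tau_i$ for $i\ge1$. Two kinds of relations require a check.
First, for $2\le i<n$, both $\rho$ and~$d$ conjugate $\tau_{i-1}$ to~$\tau_i$, so
$b$ commutes with~$\tau_i$. Next, we have $\rho^2=b\s_1b\cdot e$ with
$$e=(\s_2\cdots\s_{n-1})\,d
=(\s_2\s_1)(\s_3\s_2)\cdots(\s_{n-1}\s_{n-2})\,\s_{n-1}.$$
Both $\rho^2$ and~$e$ conjugate $\tau_{n-1}$ to~$\tau_1$, so $b\s_1b$ commutes
with~$\tau_1$.

Let $u,v\in\Upsilon$, and assume that $(\bar u,\bar v)$ is not free. Both $u$
and~$v$ are conjugates of~$\tau_1$ under $A\rtimes\langle\rho\rangle$, so they are
the images of two conjugates $u',v'$ of~$\tau'_1$. As $\varphi$ is injective
on~$B$, the pair $(\bar u',\bar v')$ is not free. By
Proposition~\ref{P:Spherical}, we have $(u',v')=g(\tau'_i,\tau'_j)g\inv$ for
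some~$g,i,j$. Neither $i$ nor~$j$ is~$0$, since $u$ and~$v$ are not~$1$. Writing
$\varphi(g)=h\rho^k$ with $h\in A$, we find
$(u,v)=h(\tau_{i+k},\tau_{j+k})h\inv$.
\end{proof}

\subsection{Complexes of cosets}

We need the retraction of~\cite{GP2}, in the explicit form given in~\cite{BlP}.
Let $P$ be the kernel of the projection of~$A$ onto the Coxeter group.

\begin{itemize}
\item[(F4)] For $T\subseteq S$, there is a homomorphism $P\to A_T$ that is the
identity on $P\cap A_T$, and that maps each conjugate of a square~$\s_s^2$ either
to~$1$, or to $h\s_t^2h\inv$ for some $h\in A_T$ and $t\in T$.
\end{itemize}

We say that a coset $gA_T$ \emph{carries} an element~$u$ of~$\Upsilon$ if we have
$u=h\tau_sh\inv$ for some $h\in gA_T$ and $s\in T$. In that case $\bar u$ fixes
the coset.

\begin{lemm}
\label{L:Descent}
Assume $T'\subseteq T$, where $T$ has the pair property. If $gA_T$ carries~$u$,
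and if a nonzero power of~$\bar u$ fixes $gA_{T'}$, then $gA_{T'}$ carries~$u$.
\end{lemm}

\begin{proof}
We may assume $g=1$ and work in the singular monoid of~$T$. We have
$\bar u^{2k}\in A_{T'}$ for some $k\ne0$. Applying~(F4) to~$\bar u^2$, we find an
element~$v$ carried by~$A_{T'}$ with $\bar v^{2k}=\bar u^{2k}$. By the pair
property, $(u,v)$ is conjugate to some $(\tau_s,\tau_t)$. Then we have
$\s_s^{2k}=\s_t^{2k}$, whence $s=t$ by~(F3), and $u=v$.
\end{proof}

Let $\mathcal T$ be a family of subsets of~$S$ whose union is~$S$. Let $X$ be the
geometric realization of the poset of all cosets $gA_T$ with $T\in\mathcal T$. The
group~$A$ acts on~$X$ and preserves the type~$T$ of each vertex, so fixed sets are
subcomplexes. For $u$ in~$\Upsilon$, let $F(u)$ be the fixed set of~$\bar u$.

\begin{lemm}
\label{L:Geometry}
Assume that each member of~$\mathcal T$ has the pair property, and that $X$ has an
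invariant piecewise Euclidean $\mathrm{CAT}(0)$ metric.

$(i)$ For $k\ne0$, the fixed set of~$\bar u^k$ is~$F(u)$. Every vertex of~$F(u)$
carries~$u$.

$(ii)$ Assume in addition that, for all $u\in\Upsilon$, $k\ne0$ and $p\in F(u)$,
every path of length less than~$\pi$ in the link of~$p$ that joins a point~$\xi$
to~$\bar u^k\xi$ contains a point fixed by~$\bar u^k$. Then $S$ has the pair
property.
\end{lemm}

\begin{proof}
$(i)$ The fixed set of~$\bar u^k$ is convex, hence connected, and it contains a
vertex that carries~$u$. If one end of an edge in this set carries~$u$, so does
the other: this is obvious when we pass to the larger coset, and it is
Lemma~\ref{L:Descent} when we pass to the smaller one. So all vertices of the set
carry~$u$, and they are fixed by~$\bar u$.

$(ii)$ Let $u,v\in\Upsilon$. If $F(u)$ and $F(v)$ meet, some coset~$gA_T$ carries
both $u$ and~$v$, and we apply the pair property of~$T$ and~(F2).

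Otherwise, let $c=[p,q]$ be a shortest geodesic from~$F(u)$ to~$F(v)$. It exists
because $X$ has finitely many shapes of cells, so that geodesics of bounded length
run through finitely many isometry types of strings of cells
\cite[Chapter~I.7]{BrH}. Let $\xi$ be the direction of~$c$ at~$p$. As $F(u)$ is
convex, $\xi$ is at distance at least~$\pi/2$ from every direction that points
into~$F(u)$. By~$(i)$, these are the directions fixed by~$\bar u^k$. So the
additional assumption implies that $c$ and~$\bar u^kc$ make an angle~$\pi$ at~$p$
for every $k\ne0$. The same holds at~$q$ for the powers of~$\bar v$.

Let $y_1,\dots,y_\ell$ be nonzero powers of $\bar u$ and of~$\bar v$, taken
alternately. The segments $c,\ y_1c,\ y_1y_2c,\dots,\ y_1\cdots y_\ell c$ form a
local geodesic, hence a geodesic. Therefore $y_1\cdots y_\ell$ is not~$1$, and
$(\bar u,\bar v)$ is a free pair.
\end{proof}

\begin{prop}
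\label{P:Amalgam}
Assume $m_{st}=\infty$. If $S\setminus\{s\}$ and $S\setminus\{t\}$ have the pair
property, then so does~$S$.
\end{prop}

\begin{proof}
First, the set $T=S\setminus\{s,t\}$ inherits the pair property from
$S\setminus\{s\}$, but we shall not need this: the proof of
Lemma~\ref{L:Geometry} uses the pair property only for the maximal members
of~$\mathcal T$ when $\mathcal T$ is
$\{T,\ S\setminus\{s\},\ S\setminus\{t\}\}$. Indeed, Lemma~\ref{L:Descent} is
applied to the larger end of an edge, and a coset that carries $u$ and~$v$ can be
replaced with a larger one. For this family, $X$ is the subdivided Bass--Serre
tree of the amalgam
$A=A_{S\setminus\{s\}}*_{A_T}A_{S\setminus\{t\}}$. Its links are discrete, so the
assumption of Lemma~\ref{L:Geometry}$(ii)$ is satisfied.
\end{proof}

\subsection{Dimension two}

We begin with the links that correspond to dihedral subgroups.

\begin{lemm}
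\label{L:Dihedral}
Assume $S=\{s,t\}$ and $m=m_{st}<\infty$. Let $L$ be the graph whose vertices are
the cosets of $\langle\s_s\rangle$ and~$\langle\s_t\rangle$, with an edge of
length~$\pi/m$ from $g\langle\s_s\rangle$ to $g\langle\s_t\rangle$ for each~$g$
in~$A$. Let $y$ be a conjugate of~$\s_s^k$ or of~$\s_t^k$, with $k\ne0$. Then every
path of length less than~$\pi$ from a point~$\xi$ of~$L$ to~$y\xi$ contains a point
fixed by~$y$.
\end{lemm}

\begin{proof}
Reversing the path if needed, we may assume $k>0$. We may also assume that the
path~$\gamma$ does not backtrack. Write $\gamma=\gamma_1\gamma_2(y\gamma_1)\inv$
with $\gamma_1$ as long as possible. If $\gamma_2$ is a point, it is fixed by~$y$.
Otherwise, the translates of~$\gamma_2$ under~$\langle y\rangle$ form a path without
backtracking, along which $y$ translates by an even number~$\ell$ of edges, with
$0<\ell<m$. Then $y$ is conjugate to an element
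$$w=\s_s^{i_1}\s_t^{i_2}\cdots\s_s^{i_{\ell-1}}\s_t^{i_\ell}$$
in which all exponents are nonzero and their sum is~$k$. We show that this is
impossible. By symmetry, we may assume that $w$ is conjugate to~$\s_s^k$.

Assume that all exponents are positive. We have $wg=g\s_s^k$ for some~$g$, which
we can take in~$A^+$ since $\Delta^2$ is central. The set $\{g,wg\}$ is
$\s_s$-linked, and its tail is~$g$. By Proposition~\ref{P:Tail}, $w$ is a power of
one generator. But \eqref{E:Artin} preserves the set of letters that occur in a
positive word, and $w$ contains both letters.

Assume that both signs occur. By~\cite{MaM}, a freely reduced word is geodesic
in~$A$ if the length of its longest positive alternating subword and the length of
its longest negative alternating subword add up to at most~$m$. In any power
of~$w$, these lengths are bounded by the numbers of positive and of negative
exponents in~$w$, whose sum is~$\ell$. So $w^j$ has length
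$j(|i_1|+\dots+|i_\ell|)$ for every $j\ge1$. On the other hand, $w^j$ has length at
most $jk+C$ for a constant~$C$, as $w$ is conjugate to~$\s_s^k$. This contradicts
$k<|i_1|+\dots+|i_\ell|$.
\end{proof}

\begin{prop}
\label{P:Two}
Every set of dimension two has the pair property.
\end{prop}

\begin{proof}
Let $\mathcal T$ consist of the spherical subsets of~$S$. They have the pair
property by Proposition~\ref{P:Spherical}, and $X$ is the Deligne complex.
By~\cite{ChD}, the Moussong metric on~$X$ is $\mathrm{CAT}(0)$. For this metric,
the link of a vertex of type~$\{s,t\}$ is the graph~$L$ of
Lemma~\ref{L:Dihedral}.

We check the assumption of Lemma~\ref{L:Geometry}$(ii)$. Vertices of
type~$\emptyset$ have trivial stabilizers. So a point~$p$ of~$F(u)$ is a vertex of
type $\{s\}$ or~$\{s,t\}$, or it lies inside an edge that joins two such vertices.

If $p$ has type~$\{s,t\}$, it carries~$u$, and Lemma~\ref{L:Dihedral} applies. In
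the other two cases, consider the directions at~$p$ along the edges whose ends have
types $\{s\}$ and~$\{s,t\}$. They are all fixed by~$\bar u$. When we remove them
from the link, each remaining component corresponds to one vertex of
type~$\emptyset$, so $\langle\bar u\rangle$ permutes these components freely. Hence
every path from $\xi$ to~$\bar u^k\xi$ meets a fixed direction.
\end{proof}

\begin{proof}[Proof of Theorem~B]
By Proposition~\ref{P:Criterion}, it is enough to prove the pair property. We use
induction on the size of~$S$, noting that the hypothesis passes to subsets. If some
label is~$\infty$, we apply Proposition~\ref{P:Amalgam}. If $S$ is irreducible with
no label~$\infty$, we apply Proposition~\ref{P:Spherical}, \ref{P:Affine},
or~\ref{P:Two}.

Finally, assume $S=S_1\sqcup S_2$, with both parts nonempty and all labels between
them equal to~$2$. The generators indexed by~$S_1$, singular or not, commute with
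those indexed by~$S_2$. So each element of~$\Upsilon$ is carried by $A_{S_1}$ or
by~$A_{S_2}$. If $u$ and~$v$ are carried by the same factor, we use the induction
hypothesis. Otherwise, we conjugate each of them to a generator inside its own
factor, which does not move the other one.
\end{proof}

\subsection{Virtual singular braids}

The monoid $\mathit{SVB}_n$ of virtual singular braids~\cite{CPM,CiG} is generated
by the singular braid monoid on $n$~strands and the symmetric
group~$\mathfrak S_n$. Writing $\rho_i$ for the transposition $(i\ i{+}1)$, the
additional relations are, for $\alpha\in\{\s,\tau\}$,
$$\rho_i\alpha_j=\alpha_j\rho_i\ \text{ for $|i-j|\ge2$},\qquad
\rho_i\alpha_j\rho_i=\rho_j\alpha_i\rho_j\ \text{ for $|i-j|=1$}.$$
Omitting the~$\tau_i$ gives the virtual braid group~$\mathit{VB}_n$. The
desingularization map $\mathit{SVB}_n\to\Z[\mathit{VB}_n]$ fixes each $\s_i$
and~$\rho_i$, and maps $\tau_i$ to~$\s_i-\s_i\inv$.

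\begin{proof}[Proof of Theorem~C]
Let $S$ be the set of all pairs $(i,j)$ of distinct elements of $\{1,\dots,n\}$,
viewed as arrows. Give the label~$2$ to two disjoint arrows, the label~$3$ to
$(i,j)$ and $(j,k)$ with $i\ne k$, and the label~$\infty$ in all other cases. It is
known that $\mathit{VB}_n$ is $A\rtimes\mathfrak S_n$, with $\s_i$ corresponding
to~$\s_{(i,i+1)}$ \cite{BaB,GP2}. A set of arrows with no label~$\infty$ is a
disjoint union of oriented paths and of oriented cycles of length at least~$3$. Its
irreducible components have type $A$ or~$\widetilde A$, so Theorem~B applies
to~$S$.

For $\alpha\in\{\s,\tau\}$ and $w\in\mathfrak S_n$, the additional relations imply
that $w\alpha_kw\inv$ depends only on the arrow $(w(k),w(k+1))$. These elements
satisfy the defining relations of~$\SA$, because each such relation is conjugate
under~$\mathfrak S_n$ to a relation of the singular braid monoid. We obtain a
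surjective homomorphism $\SA\rtimes\mathfrak S_n\to\mathit{SVB}_n$. Its composite
with the desingularization map sends $(z,w)$ to~$\eta(z)w$. As $\eta(z)$ is a
nonzero element of~$\Z[A]$, this image determines~$w$, and then it determines~$z$ by
Theorem~B. So the composite is injective, and therefore so is the desingularization
map.
\end{proof}

\section{Open questions and further work}
\label{S:Open}

\subsection{Arbitrary Artin groups}

By Propositions~\ref{P:Criterion} and~\ref{P:Amalgam}, the general case of Birman's
conjecture would follow from a positive answer to the next question.

\begin{ques}
Does every Coxeter matrix with finite labels have the pair property?
\end{ques}

Some information of this kind is unavoidable. If $\eta$ is injective, then
$\bar u=\bar v$ must imply $u=v$, and this is a statement about the centralizers of
the standard generators. What is missing in general is a substitute for the tail of
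a finite subset of the group. The $K(\pi,1)$ conjecture and the parabolic
intersection conjecture have recently been announced for all Artin groups of finite
rank~\cite{OA1,OA2}. We do not know how to derive the pair property from these two
statements.

\subsection{Other resolutions}

For a Laurent polynomial~$f$, we can map $\tau_s$ to~$f(\s_s)$ instead of
$\s_s-\s_s\inv$. If $f$ has at least two terms, the support of every left multiple
of~$f(\s_s)$ is still $\s_s$-linked, so Proposition~\ref{P:Tail} remains available.
But (F3) has no direct counterpart for $f(\s_s)=\s_s-1$, because $\s_s$ and~$\s_t$
are not a free pair when $m_{st}$ is finite.

\begin{ques}
In spherical type, for which~$f$ is the resulting map $\SA\to\Z[A]$ injective?
\end{ques}

\end{document}
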